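\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Phase locking without deconfinement for bosons in a linear
optical lattice with a particle reservoir}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Villain model of a chain of lattice bosons that exchanges
particles with a condensate. Renormalization group arguments have
predicted superfluid, metallic and Mott insulating phases for this
system. We prove that the last two do not occur. For any nonzero
tunneling the conductance diverges at least as $1/\omega$, whatever the
interaction strength, vortex core energy, filling or site disorder. For
a stiff reservoir and a small core energy we also prove that the chain
has no sound mode of its own and no transition of any order. This
follows from an extension of the Lee-Yang theorem to weak long-range
interactions of arbitrary sign.
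\end{abstract}
\maketitle

{\em Introduction:} An isolated chain of lattice bosons at integer
filling is either a Mott insulator or a quasi-ordered
superfluid~\cite{fisher}. Particle exchange with an environment changes
this picture. When each site has its own gapless bath, one finds a
long-range ordered phase and a Mott-like phase~\cite{baths}. For a chain
coupled to a single three-dimensional (3D) condensate, Majumdar and
Fertig~\cite{MF} predicted a phase-locked superfluid, a metal and a Mott
insulator.

Their prediction rests on a renormalization group (RG) theory of
deconfinement in the $XY$ model in a field~\cite{fertig}, whose
transitions are supposed to leave the free energy analytic. Simulations
have not resolved these transitions in spin correlations~\cite{zhang},
and another numerical diagnostic has been disputed~\cite{korshunov}.
Existing rigorous results do not decide the matter. The Lee-Yang theorem
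for Villain ferromagnets~\cite{NW}, and its consequences for analyticity
and clustering~\cite{LP,FR}, apply only to a frozen reservoir with no
core energy. That theorem can fail for a fluctuating Gaussian
phase~\cite{NW}. Recent analyticity results~\cite{DL} concern the
disordered phase in zero field.

In this work we analyze the model of Ref.~\cite{MF} without further
approximation and obtain three results. (I) The response of the chain
obeys explicit bounds that exclude the metallic and insulating fixed
points at all couplings. (II) For a stiff reservoir and a small core
energy, the response as well as the free energy is analytic in the
couplings. (III) The conductance is superconducting at all couplings.
Of the three proposed phases, only the phase-locked one survives.

{\em Model:} We work on a periodic lattice of $L_x$ sites and $\beta$
time slices, both even, with $\Omega=L_x\beta$. Its links $e$ carry an
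integer current $j=(m,n)$. Here $m$ is the bond current on spatial links
and $n$ is the number fluctuation on temporal links. The divergence
$Dj=\partial_xm+\partial_\tau n$ counts tunneling events. With the
reservoir integrated out, the action is~\cite{MF}
\begin{align}
{\cal S}(j)&=\tfrac12(j,Q_0j)-(b,j),\nonumber\\
Q_0&={\sf K}^{-1}+D^Th^{-1}D .
\label{action}
\end{align}
The diagonal matrix ${\sf K}$ equals $K=\varepsilon t$ on spatial links
and $K/c^2=1/\varepsilon U$ on temporal links, where $t$ is the hopping,
$U$ the repulsion and $\varepsilon$ the time step. We have added site
potentials $\mu_x$, with $b=\varepsilon\mu_x$ on temporal links.
Reference~\cite{MF} has $b=0$. The reservoir enters through
\begin{equation}
\frac1{h({\bf q})}=\frac1{J_0}+g({\bf q}),\quad
g({\bf q})=\gamma\ln\Bigl(1+\frac{\Lambda^2}{\hat p^2}\Bigr).
\label{h}
\end{equation}
Here $J_0=\varepsilon J>0$ is the tunneling amplitude, $\gamma$ is
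inversely proportional to the reservoir stiffness, and $\Lambda$ is a
cutoff. We write $\hat p^2=\hat q_x^2+\hat\omega^2/c_R^2$, with $c_R$
the sound speed and $\hat q=2\sin(q/2)$. Since $Dj$ sums to zero, we may
set $g(0)=0$.

The largest eigenvalue of $Q_0$ is at most
\begin{equation}
\lambda=\frac{\max(1,c^2)}K+\frac8{J_0}+\gamma\Lambda^2\max(1,c_R^2),
\label{lambda}
\end{equation}
because $\ln(1+x)\le x$. This number does not depend on the size of the
lattice.

To include a vortex core energy $E_c$, one writes $m=-\partial_\tau\phi$
and $n=\partial_x\phi+A$. The integer $\phi$ is then replaced by a real
$\varphi$ with weight
\[
\sum_ve^{2\pi iv\varphi-E_cv^2}\propto
\sum_\phi e^{-\pi^2(\varphi-\phi)^2/E_c}.
\]
The physical current is thus $j+R\xi$, where
$R\xi=(-\partial_\tau\xi,\partial_x\xi)$ and $\xi=\varphi-\phi$. Its
action is ${\cal S}(j+R\xi)+\pi^2|\xi|^2/E_c$. We denote its covariance
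matrix by $\Pi$, so that $\Pi_{nn}$ and $\Pi_{mm}$ are the density and
current responses. Let
\[
B=\frac{E_c}{2\pi^2}RR^T,\qquad M=(1+BQ_0)^{-1}.
\]
The Gaussian integral over $\xi$ leaves for $j$ the action
$\frac12(j,Qj)-(M^Tb,j)$, and gives
\begin{equation}
Q=Q_0M=(Q_0^{-1}+B)^{-1},\quad \Pi=MB+MCM^T,
\label{reduce}
\end{equation}
where $C$ is the covariance of $j$. Note that $0<Q\le Q_0\le\lambda$.
Matrix inequalities are meant in the sense of quadratic forms.

{\em Response analysis:} Our first result is that the discreteness of
the current produces only a bounded self-energy.

(I) {\it For all couplings, all $E_c\ge0$, all $b$ and all lattice
sizes,}
\begin{equation}
\Pi\ \ge\ (Q_0+\sigma)^{-1}\ \ge\ \frac1{\sinh\lambda},\qquad
\sigma=\sinh\lambda-\lambda .
\label{main}
\end{equation}
{\it For $b=0$ one also has $\Pi\le Q_0^{-1}$.}

The proof uses a discrete Cram\'er-Rao argument of the
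Hammersley-Chapman-Robbins type~\cite{HCR}. Put $X=Qj-M^Tb$. For an
integer vector $v$, shifting the summation variable gives
\[
\langle f(j)\,e^{(v,X)}\rangle=e^{(v,Qv)/2}\langle f(j+v)\rangle .
\]
The variables $Y_v=e^{-(v,Qv)/2}\sinh(v,X)$ therefore satisfy
\begin{equation}
\langle Y_v\rangle=0,\quad\langle jY_v\rangle=v,\quad
\langle Y_vY_{v'}\rangle=\sinh(v,Qv').
\label{score}
\end{equation}
Let $v$ run over the unit currents $1_e$ on single links, and let
$N_{ef}=\sinh Q_{ef}$. Since the covariance of $j-N^{-1}Y$ is
nonnegative, $C\ge N^{-1}$.

The matrix with entries $(Q_{ef})^k$ is a principal submatrix of
$Q^{\otimes k}$, so it lies between $0$ and $\lambda^k$. Summing the
series for $\sinh$ gives $Q\le N\le Q+\sigma$. Hence
$C\ge(Q+\sigma)^{-1}$, and
\[
Q-QCQ\le(Q^{-1}+\sigma^{-1})^{-1}\le(Q_0^{-1}+\sigma^{-1})^{-1}.
\]
Equation~(\ref{reduce}) can be rewritten as
\begin{equation}
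\Pi=Q_0^{-1}-Q_0^{-1}(Q-QCQ)Q_0^{-1},
\label{Pi}
\end{equation}
and Eq.~(\ref{main}) follows.

The upper bound is the usual Gaussian domination~\cite{FP}. For $b=0$,
Poisson summation gives
$\langle e^{(u,j)}\rangle\le e^{(u,Q^{-1}u)/2}$ for real $u$. Thus
$C\le Q^{-1}$, and Eq.~(\ref{Pi}) completes the proof of (I).

We now compare with Ref.~\cite{MF}. Its metal is described by a fixed
point containing a term $\frac12\rho a^2$, where $a$ is the continuum
version of $A$ and $\rho>0$ is a string tension. Its insulator has a
mass term for $\varphi$. Both give
\begin{equation}
\Pi_{mm}=\omega^2\langle|\varphi({\bf q})|^2\rangle
=\frac{K\omega^2}{\omega^2+E(q_x)^2},
\label{fixed}
\end{equation}
with $E^2=c^2q_x^2\rho K/(\rho K+c^2)$ in the metal and
$E^2=c^2q_x^2+2\pi^2K/E_c$ in the insulator. In both cases $\Pi_{mm}$
vanishes as $\omega\to0$ at fixed $q_x\neq0$, which contradicts
Eq.~(\ref{main}). In fact $\langle|\varphi|^2\rangle$ diverges at least
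as $1/\omega^2$ at every $q_x$. This is the signature of $\rho=0$
identified in Ref.~\cite{fertig}, so {\it the string tension vanishes at
all couplings}. Setting $\gamma=0$ gives the same conclusion for the
Villain $XY$ model in a field.

The discrepancy has a simple origin. A boson can tunnel in, hop once and
tunnel out, with action at most $\lambda/2$. In the variables $(\phi,A)$
this local event is a step in $\phi$ with two semi-infinite strings of
$A$ attached. The strings cost nothing in Eq.~(\ref{action}), but
$\rho a^2$ charges them in proportion to their length.

The boson phase $\theta$ is also long-range ordered. Inserting
$e^{i\theta_{\bf r}-i\theta_{{\bf r}'}}$ shifts $Dj$ by
$d=\delta_{\bf r}-\delta_{{\bf r}'}$ in the tunneling term. For uniform
$\mu$ we have $\langle Dj\rangle=0$, so Jensen's inequality gives
\[
\langle e^{i\theta_{\bf r}-i\theta_{{\bf r}'}}\rangle
\ge e^{-(d,h^{-1}d)/2}
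\ge\exp\Bigl[-\frac2\Omega\sum_{\bf q}\frac1{h({\bf q})}\Bigr].
\]
The right side is independent of separation. It has a positive
thermodynamic limit because the logarithm in Eq.~(\ref{h}) is
integrable.

The proof of (I) used only $0<Q_0\le\lambda$, so it also allows bounded
disorder in $1/t$, $U$ and $1/J$. It does not apply to independent baths
with, for example, $1/h\sim1/|\omega|$, for which $Q_0$ is unbounded.

{\em Lee-Yang analysis:} Result (I) leaves room for a transition between
two phase-locked states. We exclude this when the reservoir is stiff and
the core energy is small.

(II) {\it For any $K,c,J_0,c_R,\Lambda>0$ there is an $\eta>0$ such that
the following hold for $\gamma,E_c<\eta$. The sums $\sum_f|\Pi_{ef}|$
are bounded uniformly in $e$, $b$ and the lattice size. For uniform
$\mu$, the free energy density and $\Pi({\bf q})$ are real analytic in
$(K,c,J_0,\gamma,E_c,\mu)$, with bounds independent of ${\bf q}$ and of
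the size.}

These properties pass to any thermodynamic limit. There are therefore no
Mott lobes and no singularities of any order, even essential ones.
Moreover, $\Pi({\bf q})$ is continuous at ${\bf q}=0$. A sound mode of
the chain would contribute a multiple of $\omega^2/(\omega^2+v^2q_x^2)$,
which is discontinuous there, so its weight must vanish.

To prove (II), write $Q=Q_*+W$ with $Q_*={\sf K}^{-1}+D^TD/J_0$. Let
$\|\cdot\|$ denote the largest absolute row or column sum of a matrix.
We have
\[
g=\gamma\int_0^\infty\frac{ds}s\,(1-e^{-\Lambda^2s})\,e^{-s\hat p^2}.
\]
Second differences of the lattice heat kernel have $\ell^1$ norm
$O(1/(1+s))$. Hence $\|D^TgD\|=O(\gamma)$ uniformly in the size,
although $g$ itself is not summable. Also $\|B\|=O(E_c)$. By the Neumann
series for $M$, both $M$ and $Q$ are analytic in the couplings in this
norm, and $\|W\|=O(\gamma+E_c)$.

The interaction $W$ is long-ranged and has no definite sign. We show
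that there are size-independent $w_0,\delta>0$ such that
\begin{equation}
Z(u)=\sum_je^{-\frac12(j,(Q_*+W)j)+i(u,j)}\ne0
\label{LY}
\end{equation}
for {\it every} real symmetric $W$ with $\|W\|\le w_0$, whenever all
$|{\rm Re}\,u_e|\le\delta$. The imaginary parts of $u$ are unrestricted.
Two lemmas are needed. The first adapts the half-plane methods of
Refs.~\cite{LS,BB}, and the second is a standard cluster expansion.

{\it Lemma A.} Let
\begin{equation}
{\cal V}(\psi)=\prod_{n\ge1}(1+p_ne^{i\psi})(1+p_ne^{-i\psi}),
\label{V}
\end{equation}
with ${\rm Re}\,p_n>0$ and $\sum|p_n|<\infty$. Let $f$ be entire and
$2\pi$-periodic, with $\ln|f|\le{\rm const}\,(1+|{\rm Im}\,\psi|^2)$. If
$f$ has no zeros for $|{\rm Re}\,\psi|<\pi/2$, then
$\int_{-\pi}^\pi{\cal V}f\,d\psi\ne0$.

{\it Proof.} Put $S=e^{i\psi}$, and let $f_k$ be $f$ times the factors
of ${\cal V}$ with $n>k$. As a function of $S$, it has order zero at $0$
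and $\infty$, and its zeros lie in ${\rm Re}\,S\le0$. By Hadamard
factorization it is a monomial times a convergent product of factors
$1+\alpha S^{\pm1}$ with ${\rm Re}\,\alpha\ge0$. It is therefore a
locally uniform limit of Laurent polynomials $P$ whose nonzero roots lie
in ${\rm Re}\,S<0$.

Consider the constant term of
$P\prod_{n\le k}(1+\alpha_nS)(1+\alpha_n'/S)$ as a function on the
domain ${\rm Re}\,\alpha_n,{\rm Re}\,\alpha_n'>0$. A polynomial with all
roots in ${\rm Re}\,S<0$ has no vanishing coefficient, by the
Gauss-Lucas theorem applied to its derivatives. So this function either
has no zeros or vanishes identically, depending only on the range of
powers in $P$. By Hurwitz's theorem the same alternative holds with
$f_k$ in place of $P$.

If the function vanishes identically, all Fourier coefficients of $f_k$
from order $-k$ to $k$ are zero. This is impossible for large $k$, since
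$f_k\to f\not\equiv0$. Setting $\alpha_n=\alpha_n'=p_n$ proves the
lemma.

{\it Lemma B.} Let $x_k$ be real vectors with at most four components.
Let $\pi_k$ be complex measures of total mass one with
$\int e^{\kappa|x|^2}|d\pi_k|\le A_0$, where $\kappa>0$. There is a
$w(\kappa,A_0)>0$ such that $\int e^{-(x,Wx)/2}\prod_kd\pi_k\ne0$ for
every complex symmetric $W$ with $\|W\|\le w$.

{\it Proof.} Absorb the diagonal blocks of $W$ into the $\pi_k$ and
renormalize. This changes their masses by $O(w)$. The remaining pair
energies $v_{kl}=(x_k,W_{kl}x_l)$ obey
$\sum_{k<l}|v_{kl}|\le2w\sum_k|x_k|^2$ on any set of blocks. The Mayer
expansion turns the integral into the partition function of disjoint
polymers $\Gamma$, with $|\Gamma|\ge2$. Penrose's tree
identity~\cite{penrose} bounds their activities by
\[
|z_\Gamma|\le\int\prod_{k\in\Gamma}|d\pi_k|\,e^{2w|x_k|^2}
\sum_{\rm trees}\ \prod_{kl\in{\rm tree}}|v_{kl}| .
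\]
For small $w$, a vertex of degree $d$ contributes a moment of at most
$A_1(d-1)!$, where $A_1$ depends only on $\kappa$ and $A_0$. There are
$(n-2)!/\prod_i(d_i-1)!$ trees on $n$ vertices with degrees $d_i$, and
at most $4^n$ degree sequences. Therefore
\[
\sum_{\Gamma\ni k,\,|\Gamma|=n}|z_\Gamma|\le(4w)^{n-1}(4A_1)^n .
\]
For small $w$ this gives $\sum_{\Gamma\ni k}|z_\Gamma|e^{|\Gamma|}\le1$.
Under this condition a polymer partition function is nonzero~\cite{KP},
which proves the lemma.

We turn to Eq.~(\ref{LY}). By the Jacobi triple product, the Villain
weight $V_K(\psi)=\sum_se^{-s^2/2K+is\psi}$ is a positive multiple of
Eq.~(\ref{V}) with $p_n=e^{-(2n-1)/2K}$. In particular it has no zeros
for $|{\rm Re}\,\psi|<\pi$.

Divide the sites into even and odd sublattices. Group the links into
stars of four around the odd sites, and orient them outward. At each
even site $x$, write $e^{-(Dj)_x^2/2J_0}$ as a Fourier coefficient of
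$V_{J_0}$. Then
\begin{align}
Z(u)&=\int\prod_{x\ {\rm even}}\frac{d\psi_x}{2\pi}V_{J_0}(\psi_x)\;
\Theta\bigl(\{u_e+\psi_{x(e)}\}\bigr),\nonumber\\
\Theta(y)&=\sum_je^{-\frac12(j,(T+W)j)+i(y,j)} .
\label{theta}
\end{align}
Here $x(e)$ is the even end of $e$. The matrix $T$ consists of
${\sf K}^{-1}$ and the tunneling terms at odd sites, so it is block
diagonal over stars. We take $w_0$ smaller than both $1$ and the least
eigenvalue of $T$.

For $W=0$, $\Theta$ is a product of the star functions
\[
\vartheta(y)=\int\frac{d\psi}{2\pi}V_{J_0}(\psi)
\prod_{e=1}^4V_{{\sf K}_e}(y_e+\psi).
\]
By Lemma A, $\vartheta\ne0$ on the {\it closed} set
$|{\rm Re}\,y_e|\le\pi/2$. By continuity, for some $\delta>0$,
$|\vartheta|$ is bounded below on the compact set
\begin{equation}
|{\rm Re}\,y_e|\le\pi/2+\delta,\qquad|{\rm Im}\,y_e|\le\|T\|+1 .
\label{compact}
\end{equation}
On this set the normalized star weights satisfy the hypothesis of
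Lemma B with uniform constants. Hence $\Theta\ne0$ there if $w_0$ is
small.

The restriction on ${\rm Im}\,y$ can now be removed. An integer shift
$j\to j+j^0$ multiplies $\Theta$ by a nonzero factor and replaces $y$ by
$y+i(T+W)j^0$. Because $W$ is real, ${\rm Re}\,y$ is unchanged. Choosing
$j^0$ by rounding $-(T+W)^{-1}{\rm Im}\,y$ brings the imaginary parts
into the range~(\ref{compact}). Thus $\Theta\ne0$ whenever all
$|{\rm Re}\,y_e|\le\pi/2+\delta$.

Finally we integrate over the $\psi_x$ one at a time. At each step the
result is entire and periodic in the remaining angles, with the growth
required by Lemma A. By that lemma it has no zeros when their real parts
lie in $(-\pi/2,\pi/2)$. This proves Eq.~(\ref{LY}).

We next deduce summability, following an idea from
Refs.~\cite{AASV,CLV}. The proof just given is unchanged if the weight
is multiplied by $1+\zeta e^{i\alpha j_e}$ on one link, with $\alpha$
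real and $|\zeta|\le\zeta_0$ small. Indeed, the mass of one star changes
by $O(\zeta_0)$, and the shift by $j^0$ changes only the phase of
$\zeta$. So $Z(u)+\zeta Z(u+\alpha1_e)\ne0$ for all such $\zeta$.

It follows that $\ln|Z|$ changes by at most $L_0=\ln(1/\zeta_0)$ under a
real shift of one $u_e$ within the zero-free region. Its derivative in
that direction is the harmonic function ${\rm Re}\,\partial_e\ln Z$,
where $\partial_e=\partial/\partial u_e$. Averaging over a disk of
radius $\delta/2$ gives
\[
|{\rm Re}\,\partial_e\ln Z(u)|\le\frac{4L_0}{\pi\delta}
\quad\text{if all }|{\rm Re}\,u_f|\le\frac\delta2 .
\]
Now set $u_f=-i(M^Tb)_f+z\,{\rm sgn}\,C_{ef}$ with $|z|\le\delta/2$. The
$z$ derivative of $\partial_e\ln Z$ at $z=0$ is $-\sum_f|C_{ef}|$. By
the Schwarz integral formula, the bound on the real part implies
\begin{equation}
\sum_f|C_{ef}|\le\frac{16L_0}{\pi\delta^2}.
\end{equation}
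With Eq.~(\ref{reduce}) this proves the first part of (II).

For analyticity we use the continuation method of Lebowitz and
Penrose~\cite{LP}. For uniform $\mu$ we have $M^Tb=b$. Since $n\to n+1$
shifts $\mu$ by $U$, we may assume $|b_e|\le c^2/K\le\|T\|$. Let
$\|W\|\le w_0/2$, and consider the couplings $W+zW'$ and $b+zb'$. Here
$W'$ is real symmetric with $\|W'\|\le1$, $b'$ is real with
$|b_e'|\le1$, and $|z|\le z_0=w_0/2$.

In the even-site weights of Eq.~(\ref{theta}), replace $p_n$ by
$(1-\nu)p_n+\nu$ for $n\le r$. Call the result $Z(z,\nu)$. The physical
model is $\nu=0$. This function is nonzero in two regions.

The first is $z$ real and ${\rm Re}\,\nu>-p_r$. There Lemma A still
applies, so the proof of Eq.~(\ref{LY}) goes through.

The second is $z$ complex and $\nu$ near $1$. At $\nu=1$ the weight is
proportional to $\cos^{2r}(\psi/2)\le e^{-r\psi^2/4}$, times a factor
that tends uniformly to one as $r\to\infty$. For large $r$, the
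normalized average of $e^{r\psi^2/8}$ is then at most $2$. The
corresponding absolute moment is at most $3$ in a small disk about
$\nu=1$. Apply Lemma B with the stars and the variables
$\sqrt r\,\psi_x$ as blocks. The terms $i\psi_xj_e$ add only $4/\sqrt r$
to the norm of the coupling. So $Z\ne0$ if $w_0$ is small and $r$ is
large.

In both regions $|Z|\le e^{O(\Omega)}$ on bounded sets. At real $z$ and
$\nu=1$ all terms of the current sum are nonnegative, and the term $j=0$
gives $Z\ge e^{-O(\Omega)}$. By the Borel-Carath\'eodory inequality,
$F=\Omega^{-1}\ln Z$ is then bounded on compact subsets of both regions,
uniformly in the size.

Map the half-plane ${\rm Re}\,\nu>-p_r$ to the disk $|s|<1$, sending
$\nu=1$ to $0$ and $\nu=0$ to $s_0$. Expand $F=\sum_kF_k(z)s^k$, fix
$s_1\in(|s_0|,1)$, and restrict to $|z|\le z_0/2$. Cauchy's estimates
give $|F_k|\le A_2s_1^{-k}$ for real $z$, and $|F_k|\le A_2s_2^{-k}$ for
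complex $z$, with some $s_2>0$. The two-constants theorem on each
half-disk then yields
\[
|F_k(z)|\le A_2\bigl(s_1^{1-\varpi}s_2^{\varpi}\bigr)^{-k},
\]
where $\varpi(z)$ is the harmonic measure of the semicircle. Since
$\varpi\to0$ as $z\to0$, the series converges at $s_0$ for $z$ in a
fixed complex disk.

Thus $F(z,0)$ is analytic and bounded in a disk that is independent of
the size and of the direction $(W',b')$. By polarization, $F$ is jointly
analytic in $(W,b)$. The function $C({\bf q})$ is a combination of its
second derivatives in the bounded directions
$b'=\cos{\bf q}\cdot{\bf r}$ and $\sin{\bf q}\cdot{\bf r}$, so it is
analytic uniformly in ${\bf q}$. The matrix $M$ and the Gaussian
contribution $\Omega^{-1}\ln\det M$ are analytic by the Neumann series.
This completes the proof of (II).

{\em Conductance:} We return to arbitrary couplings and use the geometry
of Ref.~\cite{MF}. The reservoir link at $x=0$ is removed, and a lead
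injects the current $I(\tau)=\partial_\tau N_L=(Dj)(0,\tau)$. In
Eq.~(\ref{action}), $h^{-1}$ is then restricted to the sites $x\ne0$.
Periodicity of $N_L$ requires $\sum_\tau I(\tau)=0$. The argument below
holds with or without this constraint. At a Matsubara frequency
$\omega\ne0$ the conductance is
\[
G(\omega)=|\hat\omega|\langle|N_L(\omega)|^2\rangle
=\langle|I(\omega)|^2\rangle/|\hat\omega| ,
\]
with $I(\omega)=\beta^{-1/2}\sum_\tau e^{i\omega\tau}I(\tau)$.
Reference~\cite{MF} finds $G\propto1/\omega$ in the superfluid, a finite
$G$ in the metal, and $G\propto\omega$ in the insulator.

(III) {\it For all couplings, all $E_c\ge0$ and all lattice sizes,}
\begin{equation}
\frac2{\sinh4\lambda_L}\ \le\ |\hat\omega|\,G(\omega)\ \le\
K\Bigl(2+\frac{\hat\omega^2}{c^2}\Bigr),
\label{G}
\end{equation}
{\it where}
\[
\lambda_L=\frac1K+\frac1{J_0}
+\max_\omega\frac1{L_x}\sum_{q_x}g(q_x,\omega).
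\]
{\it The lower bound holds for all $b$, and the upper bound for $b=0$.}

As $L_x\to\infty$, the last term of $\lambda_L$ tends to
$2\gamma\,{\rm arsinh}(\Lambda/2)\le\gamma\Lambda$ for every $\beta$.
The bounds therefore persist at zero temperature.

To prove the lower bound, let $e_\tau$ be the link from $(0,\tau)$ to
$(1,\tau)$. On these links, $Q_0$ has the entries
$(1/K+1/J_0)\delta_{\tau\tau'}+g(x{=}0,\tau-\tau')$. Its largest
eigenvalue there is $\lambda_L$, which also bounds the restriction of
$Q\le Q_0$.

Choose an integer $\ell$ with $\cos\omega\ell\le0$. One exists because
$\cos\omega\ell$ averages to zero. The shifts
$v_\tau=1_{e_\tau}-1_{e_{\tau+\ell}}$ preserve $\sum_\tau I$, so
Eq.~(\ref{score}) applies to them. The matrix $(v_\tau,Qv_{\tau'})$ lies
between $0$ and $4\lambda_L$. As in the proof of (I), its entrywise
$\sinh$ is at most $\sinh4\lambda_L$. The Fourier transform $Y(\omega)$
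of $Y_{v_\tau}$ therefore obeys
\[
\langle|Y(\omega)|^2\rangle\le\sinh4\lambda_L,\qquad
\langle I(\omega)Y(\omega)^*\rangle=1-e^{i\omega\ell}.
\]
Since $|1-e^{i\omega\ell}|^2\ge2$, the Cauchy-Schwarz inequality gives
the lower bound in Eq.~(\ref{G}).

For the upper bound, apply $\Pi\le Q_0^{-1}\le{\sf K}$ to the linear
functional $I(\omega)$. The constraint can be imposed by adding
$s(\sum_\tau I)^2$ to the action and letting $s\to\infty$, which
preserves $\Pi\le{\sf K}$. This proves (III).

At integer filling, $G$ is thus of order $1/\omega$ at every point of
the phase diagram. Doping and random site potentials cannot weaken this
divergence, so an insulating Bose glass is excluded as well. The lower
bound is exponentially small in $1/K$ and $1/J_0$. It therefore allows
metallic or insulating behavior over a wide range of intermediate
frequencies, but only as a crossover.

In summary, a Bose chain coupled to a condensate has neither a metallic
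nor a Mott insulating phase. This holds at all couplings in the model of
Ref.~\cite{MF}, that is, in the Villain form at fixed time step and
without vortex rings in the reservoir. The absence of every transition
has been proved only for $\gamma$ and $E_c$ below a threshold, which
depends on the other couplings and which we have not evaluated. Some
restriction is necessary. At $\gamma=0$ and $E_c=\infty$ the tunneling
events form a two-dimensional Coulomb gas, which has a
Kosterlitz-Thouless transition~\cite{FS}. Whether a transition can occur
at large finite $E_c$ or $\gamma$ remains open. By (III), it could only
separate two superconducting states.

\end{document}
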